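\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sCop}{\operatorname{sCop}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite strong cop number and Morse elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group has strong cop number $1$ exactly when it is hyperbolic. We show that any finite number of cops still forces the cyclic subgroups to behave as in a hyperbolic group: they are uniformly undistorted, and every element of infinite order is Morse. Hence a group with a Baumslag--Solitar subgroup, however distorted, has infinite strong cop number. The same holds for groups of linear divergence. For several classes, among them closed $3$-manifold groups and groups satisfying a law, hyperbolicity is therefore equivalent to finiteness of the strong cop number. We also show that this equivalence fails for coarsely simply connected graphs of bounded degree.
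\end{abstract}

\maketitle

\section{Introduction}

The strong cop number $\sCop$ is a quasi-isometry invariant defined by Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche \cite{LMR} through a pursuit game. They proved that one cop wins on every hyperbolic graph. The converse is due to Appenzeller and Klinge \cite{AK} and, independently, to Esperet, Gahlawat and Giocanti \cite{EGG}. Thus $\sCop(G)=1$ characterizes hyperbolicity of a finitely generated group $G$.

We ask how much of the converse survives when one cop is replaced by finitely many. For the weak version of the game, Lehner \cite{Leh} showed that finitely many cops on a Cayley graph are no better than one. For the strong game this is proved for CAT(0)-groups in \cite{AK}, and conjectured there for finitely presented groups. Our main result needs no assumption beyond finite generation.

An element $g$ of infinite order is \emph{Morse} if $n\mapsto g^n$ is a quasi-geodesic and, for every $L$, the $(L,L)$-quasi-geodesics with endpoints in $\langle g\rangle$ stay uniformly close to $\langle g\rangle$. We write $|\cdot|$ for the word length.

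\begin{theoremA}[Theorem \ref{thm:morse}]\label{A}
Let $G$ be a finitely generated group with $\sCop(G)<\infty$. Then every element of infinite order is Morse. Moreover, there is $c>0$ such that $|g^n|\geq c|n|$ for all $g\in G$ of infinite order and all $n\in\Z$.
\end{theoremA}

One step of the proof gives a bound that also applies to torsion subgroups.

\begin{theoremA}[Theorem \ref{thm:abelian}]\label{B}
If $G$ is finitely generated and $\sCop(G)<\infty$, then every abelian subgroup of $G$ has at most $r^{1+o(1)}$ elements of length at most $r$.
\end{theoremA}

The groups $\Z^2$, $\BS(1,n)$ and $L\wr\Z$, for $L$ finite and non-trivial, have infinite strong cop number \cite{AK}. By \cite{EGG}, so does every group into which one of them embeds quasi-isometrically. We remove the condition on the embedding.

\begin{corollaryA}[Corollary \ref{cor:subgroups}]\label{C}
A finitely generated group has infinite strong cop number if it contains a Baumslag--Solitar group $\BS(m,n)$ with $mn\neq0$, or a finitely generated solvable group that is not virtually cyclic.
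\end{corollaryA}

This applies, for example, to lattices in Sol and to the Baumslag--Gersten group. It does not follow from a general monotonicity principle. Hyperbolic groups have finitely generated non-hyperbolic subgroups \cite{Rips}, and $\Z^2$ embeds coarsely in $\mathbb H^3$.

Theorem \ref{A} says nothing about torsion groups. The next result covers some of them, such as the infinite free Burnside groups.

\begin{theoremA}[Theorem \ref{thm:div}]\label{D}
Every graph of linear divergence has infinite strong cop number.
\end{theoremA}

In the following classes we obtain the full strengthening of the one-cop theorem.

\begin{corollaryA}[Corollary \ref{cor:classes}]\label{E}
Let $G$ be a finitely generated group satisfying a law, the fundamental group of a closed $3$-manifold, or an ascending HNN extension of a finitely generated free group. Then $G$ is hyperbolic if and only if $\sCop(G)<\infty$.
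\end{corollaryA}

We do not settle the conjecture for all finitely presented groups. We do show that its analogue for graphs is false.

\begin{theoremA}[Theorem \ref{thm:example}]\label{F}
There is a coarsely simply connected planar graph of bounded degree whose strong cop number is $2$ or $3$. Its isoperimetric function can be made eventually smaller than any prescribed superpolynomial function.
\end{theoremA}

Theorem \ref{A} rests on two strategies for the robber. The first works at a single scale and uses commutativity to produce more routes than the cops can block. The second uses $k$ widely separated scales against $k$ cops. At each scale, either a route around the cops is free, or one cop is too far away to interfere at the smaller scales.

\medskip
\textbf{Outline.}
Section \ref{sec:game} recalls the game. In Section \ref{sec:morse} we develop the two strategies and prove Theorems \ref{A} and \ref{B}. Section \ref{sec:app} contains Theorem \ref{D} and the two corollaries. The graphs of Theorem \ref{F} are constructed in Section \ref{sec:inter}.

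\section{The strong cop number}\label{sec:game}

Let $\Gamma$ be a connected graph with a base vertex, and let $k,\sigma,\psi,\rho,R$ be positive integers. First $k$ cops and then the robber choose vertices. In each \emph{stage}, every cop moves a distance at most $\sigma$, after which the robber walks along a path of length at most $\psi$. The robber is captured if he is ever within distance $\rho$ of a cop, even in the middle of his walk. He wins if he is never captured and visits the ball of radius $R$ around the base vertex infinitely often.

The \emph{strong cop number} $\sCop(\Gamma)$ is the least $k$ such that
\[
\exists\sigma\ \forall\psi\ \exists\rho\ \forall R:\quad\text{$k$ cops have a winning strategy},
\]
or $\infty$ if there is no such $k$. For a finitely generated group it is computed in any Cayley graph with respect to a finite generating set \cite{LMR}.

The following lemma combines the meta-stages of \cite{AK} with the brambles of Seymour and Thomas \cite{ST}. Tree-width obstructions are used for the weak game in \cite{EGG}.

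\begin{lemma}\label{lem:refuge}
Let $\sCop(\Gamma)=k<\infty$ and $C\in\N$. For all sufficiently large $s\in\N$, there is no family of subgraphs $H_X\subseteq\Gamma$, indexed by the sets $X$ of at most $k$ vertices, such that
\begin{enumerate}
\item[(a)] $d(H_X,X)>3s$,
\item[(b)] any two vertices of $H_X$ are joined in $H_X$ by a path of length at most $Cs$,
\item[(c)] $H_X\cap H_Y\neq\emptyset$ for all $X,Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning speed for the cops, put $\psi=2C\sigma$, and let $\rho$ be their answer. Suppose that such a family exists for some $s\geq\max(\sigma,\rho)$. Group the stages into meta-stages of $\lfloor s/\sigma\rfloor$ stages. In one meta-stage a cop moves at most $s$, while the robber can walk a distance $Cs$.

Let $X_i$ be the set of cop positions after $i$ meta-stages. The robber starts in $H_{X_0}$ and waits during the first meta-stage. During meta-stage $i+1$, for $i\geq1$, he walks inside $H_{X_{i-1}}$ to a vertex of $H_{X_i}$. Meanwhile the cops are within $2s$ of $X_{i-1}$, so he is not captured. The union of the $H_X$ is bounded by (b) and (c). Hence the robber wins for large $R$, a contradiction.
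\end{proof}

\section{Cop numbers and Morse elements}\label{sec:morse}

\subsection{Abelian subgroups}

Give $G$ a left-invariant word metric, and let $v(r)$ be the cardinality of a ball of radius $r$. For a subgroup $A\leq G$, a point $y\in G$ and $r\in\N$, put
\[
S(y,r)=\{a\in A: d(y,ay)\leq r\},\qquad \delta(y,r)=\frac{|S(y,r)|}{r}.
\]
We will use three immediate facts:
\begin{itemize}
\item $\delta(y,r)\leq|S(y,r)|\leq v(r)$;
\item $S(y,r)\subseteq S(z,r+2d(y,z))$;
\item a ball of radius $r/2$ contains at most $|S(y,r)|$ points of the orbit $Ay$.
\end{itemize}

The next lemma says that the density $\delta$ can be carried to a much smaller scale, with a loss that does not depend on the ratio of the scales. Its proof uses the familiar passage from flows of low congestion to brambles; compare \cite{GMa}.

\begin{lemma}\label{lem:flow}
Let $\sCop(G)=k<\infty$ and $q\in\N$. There is $r_0$ with the following property. For every abelian $A\leq G$, every $y\in G$ and every $r\geq r_0$, there are $z\in G$ and a positive integer $t\leq r/q$ such that
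\[
d(y,z)\leq r\qquad\text{and}\qquad \delta(z,t)\geq\frac{\delta(y,r)}{32k}.
\]
\end{lemma}

\begin{proof}
Put $s=\lfloor r/8q\rfloor$, $t=8s$ and $S=S(y,r)$. For $r\geq8q$ we have $r\leq16qs$. Suppose that no suitable $z$ exists for this $t$.

For each $b\in S$, choose a geodesic $P_b$ from $y$ to $by$. Cover it by at most $r/s$ balls of radius $s$ centred on it. Fix $b\in S$ and $x\in G$. If $d(aP_b,x)\leq3s$, then $d(az,x)\leq4s$ for one of the centres $z$. Each centre accounts for at most $|S(z,8s)|$ elements $a\in A$. So the number of $a\in A$ with $d(aP_b,x)\leq3s$ is less than
\[
\frac rs\cdot8s\cdot\frac{\delta(y,r)}{32k}=\frac{|S|}{4k}.
\]

For $a,b\in S$, the subgraph $Q_{a,b}=aP_b\cup bP_a$ joins $ay$ to $by$ through $aby=bay$. Let $X$ have at most $k$ vertices. By the estimate above, fewer than half of the pairs $(a,b)\in S^2$ satisfy $d(Q_{a,b},X)\leq3s$. Choose $a$ such that $d(Q_{a,b},X)>3s$ for more than half of all $b\in S$, and let $H_X$ be the union of these $Q_{a,b}$.

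Any two vertices of $H_X$ are joined in $H_X$ by a path of length at most $4r\leq64qs$. Any two of the $H_X$ intersect, since each contains more than half of $Sy$. This contradicts Lemma \ref{lem:refuge} once $r$ exceeds a bound that is independent of $A$ and $y$.
\end{proof}

\begin{theorem}\label{thm:abelian}
If $\sCop(G)=k<\infty$ and $A\leq G$ is abelian, then $|S(1,r)|\leq r^{1+o(1)}$.
\end{theorem}

\begin{proof}
Fix $q\geq2$ and apply Lemma \ref{lem:flow} until the scale is below $r_0$. This takes at most $\log_q r$ steps. Hence $\delta(1,r)\leq v(r_0)\,r^{\log_q(32k)}$, and the exponent tends to $0$ as $q\to\infty$.
\end{proof}

\subsection{Bypasses at many scales}

In this subsection $\Gamma$ is any connected graph.

\begin{definition}
A \emph{line of period $p$} is a $1$-Lipschitz map $\gamma\colon\Z\to\Gamma$ such that $\gamma(i+p)=h\gamma(i)$ for some automorphism $h$ and all $i$. It is \emph{$U$-straight up to scale $T$} if
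\[
|i-j|\leq U\bigl(d(\gamma(i),\gamma(j))+p\bigr)\qquad\text{whenever } d(\gamma(i),\gamma(j))\leq T.
\]
A \emph{$C$-bypass of size $s$} is a path of length at most $Cs$ such that
\begin{itemize}
\item its endpoints lie on $\gamma$ and are at least $s$ apart;
\item each of its vertices at distance $\eta<s$ from $\gamma$ is within $\eta$ of an endpoint.
\end{itemize}
\end{definition}

Bypasses arise from a variant of the usual proof of the Morse lemma.

\begin{lemma}\label{lem:bypass}
Let $L\in\N$, and let $\alpha$ be a $1$-Lipschitz map from an interval of integers to $\Gamma$. Assume that $\alpha$ is bi-infinite or has both endpoints on $\gamma$. Suppose that $D=\max_i d(\alpha(i),\gamma)$ satisfies $10L\leq D<\infty$, and that
\[
|i-j|\leq L\,d(\alpha(i),\alpha(j))+D/2\qquad\text{whenever } d(\alpha(i),\alpha(j))\leq3D.
\]
Then $\gamma$ has a $60L^2$-bypass of size $s=D/10L$.
\end{lemma}

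\begin{proof}
Choose $i_0$ where the maximum is attained. Let $[i,j]\ni i_0$ be maximal among the intervals of length at most $4LD$ on which $d(\alpha,\gamma)\geq s$. Join $\alpha(i)$ and $\alpha(j)$ to $\gamma$ by shortest paths. The resulting path has length at most $6LD=60L^2s$, and it satisfies the second condition in the definition.

If $j-i=4LD$, then $d(\alpha(i),\alpha(j))>3D$. The endpoints are then more than $D$ apart.

Otherwise $\alpha(i)$ and $\alpha(j)$ are within $s+1\leq2s$ of $\gamma$. Then $j-i\geq2(D-2s)\geq D$, so $d(\alpha(i),\alpha(j))\geq D/2L=5s$. The endpoints are at least $s$ apart.
\end{proof}

For $k=1$, the next proposition is a relative of the bigon strategy of \cite{AK}. Evasion at many scales is used in a different setting in \cite{BBNS}.

\begin{proposition}\label{prop:scales}
Let $\sCop(\Gamma)=k<\infty$ and $U,C\in\N$. There is $Q\in\N$ for which the following is impossible: a line of period $p$ has $C$-bypasses of sizes $s_1,\dots,s_k$, with
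\[
s_1\geq Qp\qquad\text{and}\qquad s_{m+1}\geq Qs_m\quad(1\leq m<k),
\]
and is $U$-straight up to scale $Qs_k$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a winning speed for the cops. Set
\[
K=5kU+2,\qquad \eps=\frac1{40kU},\qquad c_1=1+3UC+(4k+K+2)(C+1),
\]
and $c_m=(2K)^{m-1}c_1$. The robber chooses $\psi=4\sigma c_k/\eps$. Let $\rho$ be the cops' answer, and take
\[
Q=\eps^{-1}\max\{4\sigma,\,3\rho,\,2C+2\}.
\]

Suppose that $\gamma$ is a line as in the statement. For every $m$ we have $p\leq\eps s_m$ and $\rho<\eps s_m/2$. Two further observations will be used.
\begin{enumerate}
\item[(i)] While the robber walks a distance $c_ks_m$ at full speed, each cop moves at most $\sigma(c_ks_m/\psi+1)\leq\eps s_m/2$.
\item[(ii)] By straightness, a cop is within $2s_m$ of $\gamma(i)$ for at most $5Us_m$ values of $i$. So every real interval of length $(K-1)s_m$ contains an integer $i$ with $\gamma(i)$ at distance more than $2s_m$ from all cops.
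\end{enumerate}

\smallskip
\emph{Claim.} Let $1\leq m\leq k$. Suppose that the robber stands at $\gamma(i)$ and that $|i-j|\leq Ks_m$. Suppose also that $\gamma(i)$ and $\gamma(j)$ are at distance at least $s_m$ from all cops, and that at most $m$ cops are within $(C+1)s_m$ of $\gamma$. Then he can reach $\gamma(j)$ without being captured, walking a distance at most $c_ms_m$.

\smallskip
We prove the claim by induction on $m$. Write $s=s_m$.

\smallskip
\emph{Case 1: every cop within $(C+1)s$ of $\gamma$ is within $\eps s$ of $\gamma$.}
We find a route of length at most $c_1s$ that stays more than $\eps s$ away from the present cop positions. By (i), such a route is safe.

Call an integer $l$ \emph{blocked} if $\gamma(l)$ is within $4\eps s$ of a cop. The blocked integers are covered by $k$ intervals of length at most $9U\eps s$.

Let the bypass of size $s$ run from $\gamma(a)$ to $\gamma(b)$, with $a<b$. Extend it along $\gamma$ by fewer than $p$ steps, so that it ends at $\gamma(a+\lambda)$ with $p\mid\lambda$. Its length is at most $(C+1)s$, and $s\leq\lambda\leq3UCs$.

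For every $l\equiv a\pmod p$, a translate of this path joins $\gamma(l)$ to $\gamma(l+\lambda)$. Suppose that a vertex of the translate is within $\eps s$ of a cop. By the assumption of this case, the vertex is within $2\eps s$ of $\gamma$, and hence within $2\eps s+p\leq3\eps s$ of an endpoint. So the translate is usable whenever $l$ and $l+\lambda$ are unblocked.

There are at least $s/2p-1$ integers $i'\equiv a\pmod p$ in $[i,i+s/2)$, and they are distinct modulo $\lambda$. The progression $i'+\lambda\Z$ contains a blocked integer for at most
\[
k\Bigl(\frac{9U\eps s}{p}+1\Bigr)\leq\frac{s}{4p}<\frac{s}{2p}-1
\]
of them. Choose $i'$ whose whole progression is unblocked. Choose $j'\in[j,j+s/2)$ in the same way.

Among the intervals $[i'+n\lambda,i'+(n+1)\lambda]$ with $0\leq n\leq2k$, one contains no blocked integer. The robber walks along $\gamma$ to $\gamma(i')$ and follows at most $2k$ bypasses to this interval. There he walks along $\gamma$ to a parameter in $j'+\lambda\Z$. He then follows at most $2k+K+2$ bypasses to $\gamma(j')$ and walks to $\gamma(j)$. The total length is at most $c_1s$.

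\smallskip
\emph{Case 2: otherwise.}
Now at most $m-1$ cops are within $\eps s$ of $\gamma$. By (i), as long as the robber has walked at most $c_ms$, all other cops stay more than $\eps s/2$ away from $\gamma$. During that time, $\gamma(j)$ stays at least $s/2$ away from all cops. If $m=1$, he simply walks along $\gamma$.

If $m>1$, then $\eps s/2\geq(C+1)s_{m-1}$, so he can use the claim for $m-1$ repeatedly. While his parameter is more than $Ks_{m-1}$ from $j$, he chooses a target between $s_{m-1}$ and $Ks_{m-1}$ further towards $j$. By (ii) he can choose it more than $2s_{m-1}$ away from all cops. By (i) it is still at least $s_{m-1}$ away from them when he arrives. His last target is $j$. He walks at most
\[
\Bigl(\frac{Ks}{s_{m-1}}+1\Bigr)c_{m-1}s_{m-1}\leq c_ms
\]
in total. This proves the claim.

\smallskip
For $m=k$, the condition on the number of cops always holds. By (ii), there is always a parameter in $[0,Ks_k]$ whose point is more than $2s_k$ away from all cops. The robber starts at such a point. Whenever his position ceases to have this property, he uses the claim to go to one that has it. He is never captured and stays in a bounded set, a contradiction.
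\end{proof}

\subsection{Cyclic subgroups}

We now combine the two strategies. Lemma \ref{lem:flow} forces the density of a cyclic subgroup to grow gradually with the scale. Each substantial increase will produce a bypass.

\begin{proposition}\label{prop:density}
Let $\sCop(G)=k<\infty$. There is $\Delta_0$ such that $\delta(y,r)\leq\Delta_0$ for every infinite cyclic subgroup $A=\langle g\rangle$ and all $y,r$.
\end{proposition}

\begin{proof}
Set
\[
B=50k,\qquad N=2k+1,\qquad u=31B^N,\qquad U=3u,\qquad C=60U^2.
\]
Take $Q$ from Proposition \ref{prop:scales}, put $q=5000U^2Q$, and take $r_0$ from Lemma \ref{lem:flow}. We show that $\Delta_0=B^Nv(r_0)$ works.

Suppose not. By maximizing $\delta$ over all points and all scales up to a suitable bound, we find $x_0,t_0$ such that $\Delta=\delta(x_0,t_0)>\Delta_0$ and
\begin{equation}\label{eq:max}
\delta(y,t)\leq\Delta\qquad\text{for all $y$ and all $t\leq t_0$}.
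\end{equation}

\smallskip
\emph{Step 1: choice of a point.}
For $0\leq i<N$, choose a pair $(x_{i+1},t_{i+1})$ with $t_{i+1}\in\N$ as small as possible, subject to
\[
d(x_i,x_{i+1})+4t_{i+1}\leq2t_i,\qquad \delta(x_{i+1},t_{i+1})\geq\Delta/B^{i+1}.
\]
Since $\delta(x_i,t_i)>v(r_0)$, we have $t_i>r_0$. So Lemma \ref{lem:flow} shows that such a pair exists and that $t_{i+1}\leq t_i/q$.

Put $x=x_N$. Downward induction gives $d(x,x_i)\leq2t_i$, and therefore
\begin{equation}\label{eq:lower}
\delta(x,5t_i)\geq\frac{\Delta}{5B^i}.
\end{equation}
If $t\leq t_{i+1}/2$, then $d(x_i,x)+4t\leq2t_i$. The minimality of $t_{i+1}$ gives
\begin{equation}\label{eq:upper}
\delta(x,t)<\frac{\Delta}{B^{i+1}}\qquad\text{for } t\leq t_{i+1}/2.
\end{equation}

\smallskip
\emph{Step 2: a straight line.}
Put $p=5t_N$. By \eqref{eq:lower}, the symmetric set $S(x,p)$ has at least three elements. Let $n\geq1$ be maximal with $h=g^n\in S(x,p)$. Join the points $h^mx$ by translates of a geodesic, pausing if necessary. This gives a line $\gamma$ of period $p$ with $\gamma(mp)=h^mx$.

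Let $T$ be an integer with $p\leq T\leq t_0/2u$. We claim that
\begin{equation}\label{eq:straight}
d(x,h^mx)\leq T\quad\Longrightarrow\quad |m|<uT/p.
\end{equation}
Otherwise we may assume $m\geq uT/p$. Consider the elements $g^eh^{lm+j}$ with
\[
g^e\in S(x,p),\quad 0\leq e<n,\qquad 0\leq l<u,\qquad 0\leq j<uT/p.
\]
They are distinct, and each moves $x$ by at most $p+(u-1)T+uT\leq2uT$. There are at least $|S(x,p)|/3$ choices of $e$. Hence
\[
\delta(x,2uT)\geq\frac u6\,\delta(x,p)\geq\frac{u\Delta}{30B^N}>\Delta,
\]
contrary to \eqref{eq:max}.

Now let $d=d(\gamma(i),\gamma(j))\leq t_0/U$. Apply \eqref{eq:straight} with $m=\lfloor j/p\rfloor-\lfloor i/p\rfloor$ and $T=d+2p$. We obtain $|i-j|\leq u(d+2p)+p\leq U(d+p)$. So $\gamma$ is $U$-straight up to scale $t_0/U$.

\smallskip
\emph{Step 3: bypasses.}
Let $1\leq i\leq N-2$. We show that $\gamma$ has a $C$-bypass whose size lies in
\begin{equation}\label{eq:range}
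\bigl[\,t_{i+1}/1000U^2,\ t_i\,\bigr].
\end{equation}
Put $w=t_{i+1}/100U$. By the choice of $q$, we have $w\geq10Up$ and $18t_i\leq t_0/U$.

Let $l_-$ and $l_+$ be the least and greatest parameters at which $\gamma$ is within $6t_i$ of $x$. Let $\Sigma$ be a geodesic from $\gamma(l_-)$ to $\gamma(l_+)$. It has length at most $12t_i$, so it lies within $6t_i$ of $\gamma$. So does each line $a\gamma$ with $a\in S(x,5t_i)$, because $a$ commutes with $h$.

If $\Sigma$ or one of these lines reaches distance at least $w$ from $\gamma$, then Lemma \ref{lem:bypass} with $L=U$ gives the required bypass. Suppose therefore that all of them stay within $w$ of $\gamma$.

Assign to each vertex of $\Sigma$ the parameter of a nearest point of $\gamma$, using $l_\pm$ at the ends. Consecutive parameters differ by at most $U(2w+1+p)\leq3Uw$. Thus $\gamma([l_-,l_+])$ lies within $4Uw$ of $\Sigma$.

Put $t=\lfloor t_{i+1}/2\rfloor$. Each point $ax$ with $a\in S(x,5t_i)$ is within $w$ of $\gamma([l_-,l_+])$, and hence within $5Uw\leq t/4$ of $\Sigma$. The geodesic $\Sigma$ is covered by at most $50t_i/t$ balls of radius $t/4$. Each of the concentric balls of radius $t/2$ contains at most $|S(x,t)|$ points of $Ax$. By \eqref{eq:upper},
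\[
\delta(x,5t_i)\leq10\,\delta(x,t)<\frac{10\Delta}{B^{i+1}}\leq\frac{\Delta}{5B^i}.
\]
This contradicts \eqref{eq:lower}, so the bypass exists.

\smallskip
\emph{Step 4: conclusion.}
Take the bypasses for $i=2k-1,2k-3,\dots,1$. By \eqref{eq:range} and the choice of $q$, the first has size at least $Qp$, and consecutive sizes have ratio at least $Q$. The last has size at most $t_1\leq t_0/UQ$. This contradicts Proposition \ref{prop:scales}.
\end{proof}

\begin{theorem}\label{thm:morse}
Let $\sCop(G)<\infty$, and let $g\in G$ have infinite order. Then $|g^n|\geq2|n|/\Delta_0$ for all $n$, and $g$ is Morse.
\end{theorem}

\begin{proof}
Let $m,n\geq1$. Every $g^e$ with $|e|\leq mn$ has length at most $m|g^n|+n|g|$. Proposition \ref{prop:density} gives $2mn\leq\Delta_0(m|g^n|+n|g|)$. Letting $m\to\infty$ proves the inequality.

Consequently the line $\gamma$ of period $|g|$ through the powers of $g$ is $U$-straight at all scales, for some $U$. Suppose that $g$ is not Morse. Then quasi-geodesics with fixed constants and endpoints on $\gamma$ reach arbitrarily far from $\gamma$. We may take them to be edge paths, after changing the constants \cite[Lemma III.H.1.11]{BH}. Lemma \ref{lem:bypass} now gives $C$-bypasses of arbitrarily large sizes, with $C$ fixed. This contradicts Proposition \ref{prop:scales}.
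\end{proof}

\section{Applications}\label{sec:app}

We use the following known facts about infinite finitely generated groups. A Morse element is also Morse in any finitely generated subgroup containing it, and a group with a Morse element has cut points in all its asymptotic cones \cite{DMS}. A group that satisfies a law and is not virtually cyclic has no cut points in any asymptotic cone \cite{DS}.

\subsection{Forbidden subgroups}

\begin{corollary}\label{cor:subgroups}
Let $G$ be finitely generated with $\sCop(G)<\infty$. Then $G$ contains no $\BS(m,n)$ with $mn\neq0$. Every finitely generated solvable subgroup of $G$ is virtually cyclic.
\end{corollary}

\begin{proof}
If $|m|=|n|$, then $\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ contains $\Z^2$. This is excluded by Theorem \ref{thm:abelian}.

If $|m|\neq|n|$, let $\tau=\lim_j|a^j|/j$, measured in $G$. Since $a^m$ and $a^n$ are conjugate, $|m|\tau=|n|\tau$. So $\tau=0$, contrary to Theorem \ref{thm:morse}.

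An infinite finitely generated solvable subgroup contains an element of infinite order. This element is Morse in $G$, and hence in the subgroup. As the subgroup satisfies a law, it is virtually cyclic.
\end{proof}

\subsection{Linear divergence}

An unbounded connected graph has \emph{linear divergence} if there is an integer $E\geq2$ with the following property. Whenever $r\geq E$ and $d(c,\{a,b\})\geq Er$, some path from $a$ to $b$ of length at most $E\,d(a,b)$ stays more than $r$ away from $c$. An infinite finitely generated group has linear divergence if none of its asymptotic cones has a cut point \cite{DMS}.

\begin{theorem}\label{thm:div}
If $\Gamma$ has linear divergence, then $\sCop(\Gamma)=\infty$.
\end{theorem}

\begin{proof}
Put $E_m=E(11E^2)^m$. Let $r\geq E$ be an integer, let $|X|\leq m$, and let $d(X,\{a,b\})\geq E_mr$. We show by induction on $m$ that some path from $a$ to $b$ of length at most $E\,d(a,b)$ stays more than $r$ away from $X$.

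If two points of $X$ are within $10E^2r$ of each other, discard one and apply the induction hypothesis with $11E^2r$ in place of $r$.

Otherwise take a geodesic from $a$ to $b$. For each $c\in X$ within $Er$ of it, consider the segment between its first and last vertices within $Er$ of $c$. Replace this segment by a path, at most $E$ times as long, that stays more than $r$ away from $c$. The segments are disjoint. Each replacement stays within $3E^2r$ of $c$, so it is far from the other points of $X$. This completes the induction.

Suppose that $\sCop(\Gamma)=k<\infty$, and put $r=3s$ with $s$ large. Choose $2k+1$ points along a geodesic, at spacing $2E_kr$. For any $X$ with $|X|\leq k$, at least $k+1$ of them are at distance at least $E_kr$ from $X$. Join one of these to all the others by paths as above, and call the union $H_X$. This family contradicts Lemma \ref{lem:refuge}, with $C=24kEE_k$.
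\end{proof}

\subsection{Classes without intermediate cop numbers}

\begin{corollary}\label{cor:classes}
Every group in Corollary \ref{E} is hyperbolic or has infinite strong cop number.
\end{corollary}

\begin{proof}
A finitely generated group satisfying a law is virtually cyclic or has linear divergence. By geometrization, a non-hyperbolic fundamental group of a closed $3$-manifold contains $\Z^2=\BS(1,1)$. A non-hyperbolic ascending HNN extension of a finitely generated free group contains some $\BS(1,n)$ \cite{Mut}. Apply Theorem \ref{thm:div} and Corollary \ref{cor:subgroups}.
\end{proof}

The recent preprint \cite{OAI} states that finitely generated one-relator groups without Baumslag--Solitar subgroups are hyperbolic. Granting that result, the corollary also holds for one-relator groups.

\section{Intermediate cop numbers}\label{sec:inter}

A finitely generated group is finitely presented exactly when its Cayley graph is coarsely simply connected. We show that this property alone does not exclude intermediate cop numbers. The graphs are assembled from pieces like the combinatorial horoballs of \cite{GM}. The cops guard paths by following the robber's shadow, as in \cite{AF}.

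\begin{theorem}\label{thm:example}
Let $\varphi\colon\N\to\N$ satisfy $\log\varphi(n)/\log n\to\infty$. There is a connected planar graph $\Gamma$ of maximum degree at most $6$ with $2\leq\sCop(\Gamma)\leq3$ and the following property. For large $n$, every closed walk of length at most $n$ can be filled with at most $\varphi(n)$ triangles and quadrilaterals.
\end{theorem}

\begin{proof}
Let $(g_j)_{j\geq1}$ be a non-decreasing unbounded sequence of positive integers. Put $h_0=0$ and $h_j=h_{j-1}+g_j$. Define finite sequences by $W_0=(0)$ and the concatenation
\[
W_j=(h_j,h_j-1,\dots,h_{j-1}+1)\ W_{j-1}\ W_{j-1}\ (h_{j-1}+1,\dots,h_j).
\]
Consecutive terms differ by at most $1$. For $j\geq1$, the length of $W_j$ is at least $2^{j+1}$.

The graph $\Gamma_j$ has one \emph{row} for each term $w(t)$ of $W_j$. We call $w(t)$ the \emph{exponent} of row $t$. The vertices of this row are the consecutive blocks of size $2^{w(t)}$ that partition $\{0,\dots,2^{h_j+j}-1\}$. Join consecutive blocks in a row, and intersecting blocks in consecutive rows. This is a plane graph whose bounded faces have three or four sides. To form $\Gamma$, take a ray and join its $j$-th vertex to a vertex in the first row of $\Gamma_j$.

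For a vertex $z$ of $\Gamma_j$, let $x(z)$ be the least element of its block. The \emph{shadow} of $z$ in a row is the block of that row containing $x(z)$. The shadows of $z$ form a vertical geodesic through $z$. For each $e$, the function $\lfloor x/2^e\rfloor$ changes by at most $1$ along edges whose ends have exponent at most $e$.

\smallskip
\emph{Area.}
Consider a closed walk of length $n$ in $\Gamma_j$, and put $i=\lceil\log_2n\rceil$. Let $t^*$ be a visited row of maximal exponent. If $t$ is visited and $t'$ lies between $t$ and $t^*$, then
\[
w(t)-w(t')\leq h_i.
\]
This is clear if $w(t)\leq h_i$. Otherwise $t$ and $t^*$ lie outside the copies of $W_i$ in $W_j$, and they are too close to be separated by such a copy. The stretch containing them first rises and then falls, so $w(t')\geq w(t)$.

Join every vertex of the walk vertically to its shadow in row $t^*$. The two vertical paths at the ends of an edge enclose at most $2^{h_i}+1$ horizontal edges per row. Hence they enclose at most $4n2^{h_i}$ faces. What remains is a closed walk in the row $t^*$, which is a path. So the total area is at most
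\[
4n^22^{h_i}\leq4n^2(2n)^{g_i}.
\]
The same bound holds in $\Gamma$, where closed walks split at cut vertices. If $g_i$ grows slowly enough, it is eventually at most $\varphi(n)$.

\smallskip
\emph{One cop does not suffice.}
Let $j\geq2$ and $\ell=2^{j-2}$. Consider the last row of the first copy of $W_{j-1}$ in $W_j$. All rows fewer than $4\ell$ rows away from it have exponent at most $h_{j-1}$.

The function $\lfloor x/2^{h_{j-1}}\rfloor$ shows that a segment of length $2\ell$ in this row is a geodesic. It also shows that its midpoint is at distance at least $\ell$ from the vertical geodesics joining its ends to the first row. The top ends of these geodesics are at most $2\ell$ apart, so a geodesic between them is also at distance at least $\ell$ from the midpoint. Thus $\Gamma$ is not hyperbolic, and $\sCop(\Gamma)\geq2$ by \cite{AK,EGG}.

\smallskip
\emph{Three cops suffice.}
Take $\sigma=2$. Given $\psi$, choose $c\geq1$ with $2^c\geq\psi$, and $j_0$ with $g_{j_0}\geq2c$. Let $\rho$ exceed $2\psi+2c$, the length of $W_{j_0}$, and the diameters of $\Gamma_1,\dots,\Gamma_{j_0}$.

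The cops advance together along the ray. Either they push the robber to infinity, or they trap him in some $\Gamma_j$. We may assume that he is trapped, with $j>j_0$.

A cop \emph{guards} a row if she ends each move on the robber's shadow in it. The robber then stays more than $\rho-\psi>2c$ rows away. Suppose that her row has exponent $e$, and that he is confined to exponents at most $e-c$. Then his shadow moves at most one step per stage. She can follow it, and use her second step to pass to an adjacent row if she wishes.

We next explain how to start guarding. Let $T$ consist of one or two rows of exponent $e$. Suppose that the robber is confined to exponents at most $e$, and that all available rows of exponent greater than $e-c$ are within $c$ rows of $T$. One cop per row of $T$ starts at the left end, and they move in step towards the shadows.

The shadows move at most $\psi$ per stage, and the rows are finite. So the gap is eventually at most $\psi$ after a move of the cops. During the robber's next move it is at most $2\psi$, so he cannot come within $c$ rows of $T$. From then on the shadows move at most one step per stage, and the cops catch up.

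Initially one cop holds the exit of $\Gamma_j$, while the other two start guarding the first and last rows. She is then free. Suppose now that two cops guard the end rows of a copy of $W_i$, where $i>j_0$, with the robber between them. They proceed as follows.
\begin{enumerate}
\item Both guards move inwards simultaneously until their exponent is $h_{i-1}+c$. When it equals $e$, the robber's is at most $\max(e-2c,h_{i-1})\leq e-c$.
\item The robber is now confined to $W_{i-1}W_{i-1}$. All available rows of exponent greater than $h_{i-1}-c$ are within $c$ rows of the last row of the first copy. The free cop starts guarding that row.
\item The robber is now confined to one copy of $W_{i-1}$, and to exponents at most $h_{i-1}-c$. The two guards enclosing him move to the end rows of this copy, and the other guard is freed.
\end{enumerate}
This replaces $i$ by $i-1$. When $i=j_0$, the robber is within $\rho$ of a guard and is captured.
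\end{proof}

Whether a finitely presented group can have strong cop number strictly between $1$ and $\infty$ remains open. By Theorems \ref{A} and \ref{D}, such a group would be non-hyperbolic and would not have linear divergence. Its infinite cyclic subgroups would be uniformly undistorted, and all its elements of infinite order would be Morse.

\end{document}
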